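\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,cite}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Universal Coding of Integers under\\ Arbitrary Entropy Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A universal code of the integers (UCI) is a prefix code whose average length is at most $B\max\{1,H(P)\}$ for every nonincreasing distribution $P$. Yan, Han, and Zheng recently found an inequality that decides which constants $B$ are possible, and computed the optimal one, $C^*=2.000124757\cdots$. We solve the same problem with $B\max\{1,H\}$ replaced by an arbitrary function $F(H)$. The exact criterion is a sequence of Kraft-type inequalities. One of them suffices when $F$ is eventually concave, and no fixed one suffices in general. Up to four bits, a single explicit series decides the question for every $F$. We give three applications. First, asymptotically optimal codes can have expansion factor arbitrarily close to $C^*$, and we determine which redundancy functions they can have. Second, for almost every $\tau>0$, the optimal factor relative to $\max\{\tau,H\}$ has a closed form and is attained by an asymptotically optimal code. Third, the best constant that can replace $2$ in Elias's bound $1+2H$ is exactly $1689175/(79948\log_2 79948)=1.29727474\cdots$.
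\end{abstract}

\section{Introduction}
If the distribution $P$ of a source is known, some prefix code has average length within one bit of the entropy $H(P)$. Elias~\cite{Elias} asked what remains possible when the alphabet is $\N=\{1,2,\ldots\}$ and one knows only that $P(1)\ge P(2)\ge\cdots$. Let $\mathcal P$ be the set of such distributions with finite entropy. For a binary prefix code with lengths $L(m)$, write $A_P(L)=\sum_mP(m)L(m)$. The code is a UCI with \emph{expansion factor} $B$ if
\[
A_P(L)\le B\max\{1,H(P)\}\qquad\text{for all }P\in\mathcal P.
\]
The infimum of all possible factors is denoted by $C^*$. A code, or a family of codes, that reaches $C^*$ is called \emph{optimal}. A UCI is \emph{asymptotically optimal} if $A_P(L)\le(1+o(1))H(P)$ as $H(P)\to\infty$.

Elias's $\gamma$ code satisfies $A_P(L)\le1+2H(P)$, so $C^*\le3$. Yan and Lin~\cite{YL21,YL22} proved $2\le C^*\le2.5$ and constructed asymptotically optimal codes with factors tending to $2.5$. Yan and Han~\cite{YH} obtained $C^*\le2.0386$. Yan, Han, and Zheng~\cite{YHZ} then characterized the possible factors by their \emph{UCI inequality} and computed $38$ decimals of $C^*$. They asked whether $C^*$ has a closed form. Their codes are not asymptotically optimal, because the code with factor $B>2$ has lengths growing like $(B-1)\log_2m$.

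Other bounds in terms of the entropy have been treated separately. Rissanen~\cite{Rissanen} and Ryabko~\cite{Ryabko} solved minimax problems for monotone sources on finite alphabets, with real-valued lengths. Redundancy terms made of iterated logarithms of $H$ appear in~\cite{LC}, and linear bounds for blocks of integers in~\cite{FSW}. Filmus~\cite{Filmus} compares codes through the growth of their lengths.

In this paper we treat all entropy bounds for a single integer at once. A \emph{budget} is any function $F:[0,\infty)\to[1,\infty)$; values below $1$ are clearly impossible. A code \emph{meets} $F$ if
\begin{equation}\label{eq:meet}
A_P(L)\le F(H(P))\qquad\text{for all }P\in\mathcal P,
\end{equation}
and $F$ is \emph{achievable} if some prefix code meets it. Our contributions are as follows.
\begin{enumerate}
\item We characterize the achievable budgets exactly, with no regularity assumption (Theorem~\ref{thm:exact}). The criterion is a sequence of inequalities $\Sigma_M(F)\le1$. The inequality of~\cite{YHZ} is the case $M=1$, $F(u)=B\max\{1,u\}$. No fixed $M$ works for all budgets, even up to an additive constant (Theorem~\ref{thm:strict}).
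\item We show that the series
\begin{equation}\label{eq:J}
J(F)=\sum_{k=1}^\infty\frac1k\,\sup_{u\ge\log_2k}2^{u-F(u)}
\end{equation}
decides achievability to within four bits. If $F$ is achievable then $J(F)\le e$, and if $J(F)\le e$ then $F+4$ is achievable (Theorem~\ref{thm:series}).
\item We construct an optimal family of UCIs whose members are asymptotically optimal. Up to an additive constant, each member can meet any prescribed achievable budget (Theorem~\ref{thm:family}).
\item For almost every threshold $\tau>0$, we prove that the optimal factor relative to $\max\{\tau,H\}$ has a closed form, and that a single code is both optimal and asymptotically optimal (Theorem~\ref{thm:ae}). We do not decide whether this holds at the particular value $\tau=1$.
\item We find in closed form the least $K$ for which $1+KH$ is achievable, together with an explicit optimal code (Theorem~\ref{thm:K}).
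\end{enumerate}

Section~\ref{sec:pre} fixes notation and recalls known results. Section~\ref{sec:lf} identifies least favorable distributions for every budget. Section~\ref{sec:ineq} proves the general UCI inequality, and Section~\ref{sec:opt} applies it to optimal codes. Section~\ref{sec:con} concludes the paper. Two lemmas are proved in the appendices.

\section{Preliminaries}\label{sec:pre}
\subsection{Notation and conventions}
We write $\log$ for $\log_2$. Table~\ref{tab:not} lists the recurring notation.

\begin{table}[!ht]
\centering
\caption{Notation}\label{tab:not}
\begin{tabular}{c|l}
\hline
$h(t)$ & binary entropy function\\
$U_k$ & uniform distribution on $\{1,\ldots,k\}$\\
$S(k)$, $a_k$ & $S(k)=L(1)+\cdots+L(k)$ and $a_k=S(k)/k$\\
$\kappa(L)$ & Kraft sum $\sum_m2^{-L(m)}$\\
$Q_{j,k,t}$ & two-step distribution $(1-t)U_j+tU_k$\\
$d_n$, $\mathcal K(c)$ & conjugate and Kraft series of a cap $c$, see \eqref{eq:dn}\\
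$\Sigma_M(F)$ & UCI series of order $M$, see \eqref{eq:Sigma}\\
\hline
\end{tabular}
\end{table}

Sorting the codewords by length does not increase $A_P(L)$ for any $P\in\mathcal P$. We therefore define a \emph{length sequence} to be a nondecreasing map $L:\N\to\N$. By the Kraft inequality, we may identify a \emph{code} with a length sequence satisfying $\kappa(L)\le1$.

\subsection{Known results}
\begin{theorem}[\cite{YHZ}]\label{thm:YHZ}
For $k\ge2$, let $\eps_k\in(0,\frac12]$ solve $h(\eps)+\eps\log(k-1)=1$. For $B\ge1$ put
\[
c_B(k)=\min\Big\{k+\frac{(k-1)(B-1)}{\eps_k},\,Bk\log k\Big\},\qquad
\Sigma(B)=\sum_{n\ge3}2^{-n}\Big\lceil\sup_{k\ge2}\big(nk-c_B(k)\big)\Big\rceil .
\]
A code with $L(1)=1$ and expansion factor $B$ exists if and only if $\Sigma(B)\le\frac74$. Moreover, $C^*=2.000124757\cdots$.
\end{theorem}

We use two further facts. Every $P\in\mathcal P$ is a mixture $\sum_kw_kU_k$ with $w_k=k(P(k)-P(k+1))$, and
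\begin{equation}\label{eq:mix}
A_P(L)=\sum_kw_ka_k,\qquad H(P)\ge\sum_kw_k\log k;
\end{equation}
see~\cite[Sec.~III]{YHZ}. Carleman's inequality~\cite[Thm.~334]{HLP} states that $\sum_k(y_1\cdots y_k)^{1/k}\le e\sum_ky_k$ for $y_k\ge0$. Taking $y_k=2^{-L(k)}$ shows that every code satisfies
\begin{equation}\label{eq:carleman}
\sum_k2^{-a_k}\le e.
\end{equation}

\section{Least Favorable Distributions}\label{sec:lf}
For integers $1\le j\le k$ and $0\le t\le1$, we call $Q_{j,k,t}=(1-t)U_j+tU_k$ a \emph{two-step distribution}. The family used in~\cite{YHZ} is the case $j=1$. A standard extreme-point argument shows that the larger family is least favorable at every entropy.

\begin{lemma}\label{lem:two}
Let $L$ be a length sequence and $u\ge0$. The supremum of $A_P(L)$ is the same over the following three sets: all $P\in\mathcal P$ with $H(P)\le u$; all two-step $P$ with $H(P)\le u$; all $P\in\mathcal P$ with $H(P)=u$.
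\end{lemma}
\begin{proof}
Let $H(P)\le u$. Moving all the mass beyond $N$ to the symbol $1$ preserves monotonicity and does not increase the entropy. The resulting average length tends to $A_P(L)$ as $N\to\infty$. Hence, in the first supremum, we may assume that $P$ is supported on some $\{1,\ldots,N\}$.

The vectors $w\ge0$ with $\sum_{k\le N}w_k=1$ and $\sum_{k\le N}w_ka_k=A_P(L)$ form a polytope. The concave function $H(\sum_kw_kU_k)$ attains its minimum at a vertex, and a vertex has at most two nonzero coordinates. This gives a two-step $Q$ with $A_Q(L)=A_P(L)$ and $H(Q)\le H(P)$. So the first two suprema agree.

Now let $Q=Q_{j,k,t}$ have entropy at most $u$, and take $N\ge\max\{k,2^u\}$. Then $a_N\ge A_Q(L)$, and some mixture of $Q$ and $U_N$ has entropy exactly $u$. So the third supremum is at least the second. It is clearly at most the first.
\end{proof}

By Lemma~\ref{lem:two}, $L$ meets $F$ if and only if it meets $u\mapsto\inf_{v\ge u}F(v)$. This replacement does not change $J(F)$. \emph{From now on we make this replacement, so that budgets are nondecreasing.}

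The \emph{test} $(j,k,t)$ is the inequality
\begin{equation}\label{eq:test}
(1-t)a_j+ta_k\le F\big(H(Q_{j,k,t})\big).
\end{equation}
For an integer $M\ge0$, the \emph{tests of order $M$} are those with $j\le M$ or $j=k$.

\begin{theorem}\label{thm:lf}
A length sequence meets $F$ if and only if it passes all tests. If $F$ is concave on $[\log(M+1),\infty)$, the tests of order $M$ suffice.
\end{theorem}
\begin{proof}
If all tests hold, then $A_Q(L)\le F(u)$ for each two-step $Q$ with $H(Q)\le u$, and Lemma~\ref{lem:two} gives \eqref{eq:meet}. The converse is trivial. Under the concavity assumption, for $M<j<k$ the tests of order $M$ and \eqref{eq:mix} give
\[
(1-t)a_j+ta_k\le(1-t)F(\log j)+tF(\log k)\le F\big((1-t)\log j+t\log k\big)\le F\big(H(Q_{j,k,t})\big).\qedhere
\]
\end{proof}

\section{The UCI Inequality for Arbitrary Budgets}\label{sec:ineq}
We first prove the exact criterion. We then compare it with the series $J(F)$ and show that all orders are needed.

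\subsection{The exact criterion}
A \emph{cap} is a function $c$ on the nonnegative integers with $c(0)=0$ and $k\le c(k)<\infty$. Put
\begin{equation}\label{eq:dn}
d_n=\sup_{k\ge0}\big(nk-c(k)\big),\qquad\mathcal K(c)=\sum_{n\ge2}\lceil d_n\rceil2^{-n-1}.
\end{equation}
The next lemma is the counting argument of~\cite[Sec.~IV]{YHZ}, stated for a general cap.

\begin{lemma}\label{lem:cap}
Every length sequence with $S\le c$ has $\kappa(L)\ge\mathcal K(c)$. If $\mathcal K(c)<\infty$, there is a length sequence with exactly $\lceil d_{n+1}\rceil-2\lceil d_n\rceil+\lceil d_{n-1}\rceil$ terms equal to $n$ for each $n\ge1$. It satisfies $S\le c$ and $\kappa(L)=\mathcal K(c)$.
\end{lemma}
\begin{proof}
For a length sequence put
\[
b_n=\sum_m\max\{n-L(m),0\}=\sup_{k\ge0}\big(nk-S(k)\big).
\]
Since $\sum_{i\ge1}i2^{-i-1}=1$, we have $\kappa(L)=\sum_nb_n2^{-n-1}$. If $S\le c$, then $b_n\ge\lceil d_n\rceil$. This proves the first claim.

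Suppose $\mathcal K(c)<\infty$. The integers $\lceil d_n\rceil=\sup_k(nk-\lfloor c(k)\rfloor)$ form a convex sequence that vanishes at $n=0,1$ and grows faster than linearly. Its second differences are therefore nonnegative with infinite sum, so they define a length sequence. Summing twice gives $b_n=\lceil d_n\rceil$, and hence $\kappa(L)=\mathcal K(c)$. Finally, for $n=L(k)$ we have $S(k)=nk-b_n\le c(k)$.
\end{proof}

A \emph{head of order $M$} is an integer vector $\mathbf s=(s_1,\ldots,s_M)$ with $j\le s_j\le jF(\log j)$. There are finitely many heads, and for $M=0$ there is only the empty one. Set $s_k=\infty$ for $k>M$. Define $c_{\mathbf s}(0)=0$ and, for $k\ge1$,
\begin{equation}\label{eq:cap}
c_{\mathbf s}(k)=\min\bigg\{s_k,\ kF(\log k),\ \inf_{\substack{1\le j\le M,\ j<k\\0<t\le1}}\frac kt\Big[F\big(H(Q_{j,k,t})\big)-(1-t)\frac{s_j}{j}\Big]\bigg\}.
\end{equation}
This is a cap, because $F(H(Q_{j,k,t}))\ge F(\log j)\ge s_j/j\ge1$. The \emph{UCI series of order $M$} is
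\begin{equation}\label{eq:Sigma}
\Sigma_M(F)=\min_{\mathbf s}\mathcal K(c_{\mathbf s}).
\end{equation}

\begin{theorem}\label{thm:exact}
Let $F$ be any budget.
\begin{enumerate}
\item[$(1)$] $F$ is achievable if and only if $\Sigma_M(F)\le1$ for every $M\ge0$.
\item[$(2)$] If $F$ is concave on $[\log(M+1),\infty)$, then $F$ is achievable if and only if $\Sigma_M(F)\le1$. In that case Lemma~\ref{lem:cap}, applied to any head with $\mathcal K(c_{\mathbf s})\le1$, gives a code that meets $F$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $L$ passes the tests of order $M$, then $\mathbf s=(S(1),\ldots,S(M))$ is a head, and rearranging \eqref{eq:test} gives $S\le c_{\mathbf s}$. Conversely, if $S\le c_{\mathbf s}$ for some head, then $a_j\le s_j/j$ for $j\le M$, and $L$ passes these tests. By Lemma~\ref{lem:cap}, $\Sigma_M(F)$ is therefore the least Kraft sum of a length sequence passing the tests of order $M$. With Theorem~\ref{thm:lf}, this proves (2) and the necessity in (1).

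For sufficiency in (1), let $L_M$ be a code passing the tests of order $M$. Since $1\le L_M(k)\le kF(\log k)$, a diagonal subsequence converges pointwise to a length sequence $L$. Fatou's lemma gives $\kappa(L)\le1$. Each test involves finitely many lengths and is passed by $L_M$ for all large $M$, so it is passed by $L$. Hence $L$ meets $F$.
\end{proof}

\begin{remark}
For $F(u)=B\max\{1,u\}$, part (2) applies with $M=1$. If $2\le B<2.5$, the head $s_1=1$ gives $\mathcal K(c_{\mathbf s})=\frac18+\frac12\Sigma(B)$, which is the inequality of Theorem~\ref{thm:YHZ}. For concave $F$ we may take $M=0$, and the criterion reads
\begin{equation}\label{eq:concave}
\sum_{n\ge2}2^{-n}\Big\lceil\max\Big\{0,\ \sup_{k\ge1}k\big(n-F(\log k)\big)\Big\}\Big\rceil\le2 .
\end{equation}
\end{remark}

\subsection{A single series that is accurate to four bits}
Put
\[
\phi_k=\sup_{u\ge\log k}2^{u-F(u)},\qquad J_M(F)=\sum_{k\ge1}\frac{\phi_{\max\{k,M+1\}}}{k}.
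\]
Thus $J_0(F)=J(F)$. If $J(F)<\infty$, then $\phi_k\downarrow0$, and $J_M(F)\to0$ by dominated convergence.

\begin{lemma}\label{lem:nec}
If a code meets $F$, then $a_k+u-\log k\le F(u)$ for all $k\ge1$ and $u\ge\log k$.
\end{lemma}
\begin{proof}
For $u=\log k$ this is a test. Otherwise let $0<\delta<u-\log k$, and put $t=\delta/\log N$ with $N$ large. Then $H(Q_{k,N,t})\le\log k+\delta+h(t)\le u$. The Kraft inequality gives $a_N\ge\log N$, so $(1-t)a_k+\delta\le F(u)$. Let $N\to\infty$, and then $\delta\to u-\log k$.
\end{proof}

The converse uses the sequence $\Lambda(m)=m\log m-(m-1)\log(m-1)$, with $\Lambda(1)=0$, which underlies the minimax codes of~\cite{Rissanen,Ryabko}. Its average under $U_k$ is $\log k$, so \eqref{eq:mix} gives $A_P(\Lambda)\le H(P)$.

\begin{lemma}\label{lem:suf}
If $J_M(F)<\infty$, there is a nondecreasing integer sequence $L$ with $\kappa(L)\le5.7J_M(F)$ such that $A_P(L)\le F(H(P))$ whenever $H(P)\ge\log(M+1)$.
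\end{lemma}
\begin{proof}
Let $\delta_k=\phi_k-\phi_{k+1}$ for $k>M$, and $\delta_k=0$ for $k\le M$. Let $p_k=(1+\frac12+\cdots+\frac1k)^{-1}$. Then $\sum_k\delta_k/p_k=J_M(F)$ and $(k+1)^{p_k}\le e$. Define
\[
\Psi(y)=-\log\sum_k\delta_k(k+1)^{p_k}2^{-(1+p_k)y}\quad(y\ge0),\qquad L(m)=\lfloor\Psi(\Lambda(m))\rfloor .
\]
The function $\Psi$ is increasing, and it is concave by H\"older's inequality. Hence $L$ is nondecreasing and $A_P(L)\le\Psi(H(P))$. If $\log j\le u<\log(j+1)$ with $j>M$, the terms with $k\ge j$ give
\[
2^{-\Psi(u)}\ge2^{-u}\phi_j\ge2^{-F(u)}.
\]
This proves the bound on $A_P(L)$.

For $m\ge2$ we have $2^{-\Lambda(m)}=(1-\frac1m)^m/(m-1)\le1/(e(m-1))$. Therefore, for $p>0$,
\[
\sum_m2^{-(1+p)\Lambda(m)}\le1+e^{-1-p}\Big(1+\frac1p\Big)\le1+\frac1{ep}.
\]
Rounding at most doubles the Kraft sum, so
\[
\kappa(L)\le2\sum_k\frac{\delta_k}{p_k}\,(k+1)^{p_k}\Big(p_k+\frac1e\Big).
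\]
The factor $(k+1)^{p_k}(p_k+1/e)$ equals $2+2/e$ for $k=1$ and is at most $1+2e/3$ for $k\ge2$. Both numbers are below $2.85$.
\end{proof}

An infinite integer sequence with Kraft sum at most $1$ is positive. So Lemma~\ref{lem:suf} produces a code whenever $5.7J_M(F)\le1$.

\begin{theorem}\label{thm:series}
Let $F$ be any budget.
\begin{enumerate}
\item[$(1)$] If $F$ is achievable, then $J(F)\le e$.
\item[$(2)$] If $J(F)\le e$, then $F+4$ is achievable.
\item[$(3)$] If $\Sigma_M(F)+5.7J_M(F)\le1$ for one $M$, then $F$ is achievable.
\end{enumerate}
In particular, $F$ is achievable up to an additive constant if and only if $J(F)<\infty$.
\end{theorem}
\begin{proof}
(1) Lemma~\ref{lem:nec} gives $\phi_k/k\le2^{-a_k}$. Sum over $k$ and use \eqref{eq:carleman}.

(2) We have $5.7J(F+4)\le5.7e/16<1$. Apply Lemma~\ref{lem:suf} to $F+4$ with $M=0$.

(3) Let $L_1$ pass the tests of order $M$ and have Kraft sum $\Sigma_M(F)$. Let $L_2$ be given by Lemma~\ref{lem:suf}. Every remaining test has entropy at least $\log(M+1)$, so $L_2$ passes it. The sequence $\min\{L_1,L_2\}$ thus passes all tests, and its Kraft sum is at most $\kappa(L_1)+\kappa(L_2)\le1$.
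\end{proof}

Part (3) is a stopping rule for Theorem~\ref{thm:exact}. If $J(F)<\infty$ and $\sup_M\Sigma_M(F)\ne1$, some finite order decides whether $F$ is achievable. That order cannot be bounded in advance.

\begin{theorem}\label{thm:strict}
For every $M\ge1$ and every constant $b\ge0$, there is a budget $F$ with $\Sigma_M(F)\le1$ such that $F+b$ is not achievable.
\end{theorem}
\begin{proof}
Let $\rho$ be a large integer and $\tau=\rho2^{\rho-2}$. Put
\[
L_1(m)=2+2\lfloor\log m\rfloor,\qquad L_2(m)=\big\lceil(1+\rho/\tau)\max\{\tau,\log m\}\big\rceil,\qquad\ell=L_1(M).
\]
Then $\kappa(L_1)=\frac12$ and $\kappa(L_2)\le2^{-\rho}(1+\tau/\rho)\le\frac12$, so $L=\min\{L_1,L_2\}$ is a code. Let $F(u)=\tau+\rho+\ell+1$ for $u\le\tau$, and $F(u)=2+2u$ for $u>\tau$. For large $\rho$ this budget is nondecreasing.

Since $P(m)\le1/m$, we have $A_P(L_1)\le2+2H(P)$. So $L$ passes every test of entropy greater than $\tau$. If $\log k\le\tau$, then $a_k\le\tau+\rho$. If $j\le M$ and $H(Q_{j,k,t})\le\tau$, then $t\log k\le\tau$, and
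\[
(1-t)a_j+ta_k\le\ell+tL_2(k)\le\ell+\tau+\rho+1.
\]
Hence $\Sigma_M(F)\le1$. On the other hand,
\[
J(F+b)\ge2^{\tau-F(\tau)-b}\sum_{k\le2^\tau}\frac1k\ge\rho\,2^{-\ell-b-3}\ln2,
\]
which exceeds $e$ for large $\rho$. Apply Theorem~\ref{thm:series}(1).
\end{proof}

\section{Optimal UCIs and Closed Forms}\label{sec:opt}
\subsection{Optimal UCIs that are asymptotically optimal}
Any unused part of the Kraft sum can be spent on sources of large entropy.

\begin{lemma}\label{lem:merge}
Let $L$ be a code with $\kappa(L)\le1-\delta$, where $\delta>0$. Let $G$ be a budget with $J(G)<\infty$. Then some code $L'\le L$ meets $G+b$, where $b=\max\{0,\log(5.7J(G)/\delta)\}$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:suf} gives a code $L_2$ that meets $G+b$ and has $\kappa(L_2)\le\delta$. Take $L'=\min\{L,L_2\}$.
\end{proof}

\begin{theorem}\label{thm:family}
Let $G$ be a budget. If $J(G)<\infty$, there is a constant $b_G$ such that, for every $0<\eta\le1$, some code satisfies
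\[
A_P(L)\le\min\Big\{(C^*+\eta)\max\{1,H(P)\},\ G(H(P))+6\log\frac1\eta+b_G\Big\}\qquad\text{for all }P\in\mathcal P.
\]
If $J(G)=\infty$, no code meets $G$ up to an additive constant, whatever its expansion factor.
\end{theorem}
\begin{proof}
The last statement is part of Theorem~\ref{thm:series}. For the first, take a code $L$ with factor $C^*+\eta/2<3$, and put $m=\lceil2/\eta\rceil$. From $mL(m)\le S(2m)\le6m\log(2m)$ we get $L(m)\le6\log(6/\eta)$.

Lengthen the $m$th codeword by one bit and sort the lengths. Each average length grows by at most $P(m)\le\eta/2$. The Kraft sum drops by $2^{-L(m)-1}\ge\frac12(\eta/6)^6$. Now apply Lemma~\ref{lem:merge}.
\end{proof}

For example, let
\[
G(u)=1+u+\log(1+u)+\gamma\log\log(2+u),\qquad\gamma\ge0.
\]
Then $J(G)<\infty$ exactly when $\gamma>1$. So there is an optimal family of UCIs each of which has redundancy at most $\log H+2\log\log H+O(1)$. No code has redundancy at most $\log H+\log\log H+O(1)$.

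\subsection{A closed form for almost every threshold}
For $\tau>0$, let $C^*(\tau)$ be the infimum of the $B$ for which $B\max\{\tau,u\}$ is achievable. Thus $C^*(1)=C^*$. The infimum is a minimum, by the diagonal argument in the proof of Theorem~\ref{thm:exact}.

For $0<v<\log(1+2^x)$, let $\eps(x,v)$ be the least positive root of $h(\eps)+\eps x=v$. Put $\beta(x,v)=v/\eps(x,v)$. For fixed $v$ and $x\to\infty$ we have $\eps\sim v/x$, and therefore
\begin{equation}\label{eq:beta}
\beta(x,v)=x+\frac{h(\eps)}{\eps}=x+\log\frac{ex}{v}+o(1).
\end{equation}
For $j<2^\tau<k$ write
\[
\eps_{j,k}(\tau)=\eps\big(\log(k/j-1),\,\tau-\log j\big).
\]
Note that $\eps_{1,k}(1)$ is the number $\eps_k$ of Theorem~\ref{thm:YHZ}.

The main point is that the UCI inequality is almost never an equality at the optimum. This follows from the next lemma, which is proved in Appendix~\ref{app:null}.

\begin{lemma}\label{lem:null}
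Let $E\subset(0,\infty)$. Suppose that for each $\tau\in E$ there are a positive integer $j<2^\tau$, a rational $\alpha$, a real $\mu>1$, and a cap $c$ with $\mathcal K(c)=1$, such that
\begin{equation}\label{eq:tailcap}
c(k)=\alpha k+\mu(k-j)\,\beta\big(\log(k/j-1),\tau-\log j\big)
\end{equation}
for all sufficiently large $k$. Then $E$ has Lebesgue measure zero.
\end{lemma}

\begin{theorem}\label{thm:ae}
The following statements hold for almost every $\tau>0$.
\begin{enumerate}
\item[$(1)$] For every budget $G$ with $J(G)<\infty$, there is a single code that meets $C^*(\tau)\max\{\tau,u\}$ and also meets $G$ up to an additive constant. In particular, some optimal code is asymptotically optimal.
\item[$(2)$] There are rationals $p,q$ and positive integers $j<2^\tau<k$ such that
\[
C^*(\tau)=\frac{p}{\log k}\qquad\text{or}\qquad C^*(\tau)=\frac{p+q\,\eps_{j,k}(\tau)}{\tau}.
\]
\end{enumerate}
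\end{theorem}
\begin{proof}
Discarding countably many thresholds, assume $\log M<\tau<\log(M+1)$ for some $M\ge1$. Let $B=C^*(\tau)$ and $F(u)=B\max\{\tau,u\}$. Theorem~\ref{thm:exact}(2) applies with this $M$. Choose a code meeting $F$. Let $\mathbf s=(S(1),\ldots,S(M))$ and $c=c_{\mathbf s}$. For $j\le M$ put
\[
\alpha_j=\frac{s_j}{j},\qquad v_j=\tau-\log j,\qquad\mu_j=\frac{B\tau-\alpha_j}{v_j}.
\]
Lemma~\ref{lem:nec} gives $\mu_j\ge1$. In particular $\alpha_j<B\tau$, so $c(k)=s_k$ for $k\le M$.

\emph{Step 1: the cap.} Let $j\le M<k$. Parametrize $Q_{j,k,t}$ by its mass $\eps=t(1-j/k)$ beyond $j$. Its entropy is $\log j+h(\eps)+\eps\log(k/j-1)$, which is increasing and concave in $\eps$. When $a_j=\alpha_j$, its average length is $\alpha_j+\eps(S(k)-k\alpha_j)/(k-j)$, which is affine in $\eps$. So the right side of \eqref{eq:test} minus the left side is concave on each side of $\eps=\eps_{j,k}(\tau)$, and only the endpoints matter. Hence
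\[
c(k)=\min\{Bk\log k,\,c_1(k),\ldots,c_M(k)\},\qquad c_j(k)=\alpha_jk+\frac{(k-j)(B\tau-\alpha_j)}{\eps_{j,k}(\tau)} .
\]
Each $c_j$ has the form \eqref{eq:tailcap} with $\mu=\mu_j$. By \eqref{eq:beta},
\begin{equation}\label{eq:cj}
\frac{c_j(k)}{k}=B\tau+\mu_j\Big(\log k-\tau+\log\frac{e\log k}{v_j}\Big)+o(1).
\end{equation}
Let $j$ be the least index that minimizes $\mu_j$. Since $\mu_1<B$ and $v_1>\cdots>v_M$, \eqref{eq:cj} shows that $c(k)=c_j(k)$ for all large $k$. Also $\mu_j>1$, for otherwise $a_k\le\log k+\log\log k+O(1)$, contrary to \eqref{eq:carleman}.

\emph{Step 2: statement (1).} We have $\mathcal K(c)\le1$. By Step 1 and Lemma~\ref{lem:null}, $\mathcal K(c)<1$ for almost every $\tau$. For such $\tau$, Lemma~\ref{lem:cap} gives a code that meets $F$ and has Kraft sum less than $1$. Apply Lemma~\ref{lem:merge}.

\emph{Step 3: statement (2).} Suppose $\mathcal K(c)<1$. Keep the head fixed and replace $B$ by $B'\in[B_0,B]$. Here $B_0<B$ is chosen so close to $B$ that all the $\mu_j$ stay above $1$. The formulas for the cap remain valid. By \eqref{eq:cj}, $d_n=O(\lambda^n)$ uniformly in $B'$ for some $\lambda<2$, so the series $\mathcal K(c)$ converges uniformly. Each $d_n$ is a maximum of finitely many continuous functions of $B'$.

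By the minimality of $B$, the series exceeds $1$ for every $B'<B$. It is therefore discontinuous at $B$, and so is one of the terms $\lceil d_n\rceil$. The values $c(k)$ with $k\le M$ do not depend on $B'$. Hence, at $B'=B$, this $d_n$ is an integer attained at some $k>M$, and $c(k)$ is an integer. Solving $Bk\log k=c(k)$ or $c_i(k)=c(k)$, with $i\le M$, for $B$ gives the two stated forms.
\end{proof}

\subsection{The best constant in Elias's bound}
For the budgets $1+Ku$, the discontinuity that appears in Step 3 can be located. Let
\[
K^*=\frac{1689175}{79948\log79948}=1.29727474\cdots .
\]
The cap of order $0$ is $c(k)=k+Kk\log k$. With $0\log0=0$, we have
\[
\Sigma_0(1+Ku)=\sum_{r\ge1}\lceil g_r(K)\rceil2^{-r-2},\qquad g_r(K)=d_{r+1}=\sup_{k\ge0}\,(rk-Kk\log k).
\]
The following lemma is proved in Appendix~\ref{app:num}.

\begin{lemma}\label{lem:num}
We have $g_{23}(K^*)=149629$ and $2^{-27}<1-\Sigma_0(1+K^*u)<3\cdot2^{-27}$.
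\end{lemma}

\begin{theorem}\label{thm:K}
A prefix code with $A_P(L)\le1+KH(P)$ for all $P\in\mathcal P$ exists if and only if $K\ge K^*$. At $K=K^*$, the code can be chosen to meet, up to an additive constant, any given budget $G$ with $J(G)<\infty$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:num} and Theorem~\ref{thm:exact}(2), some code meets $1+K^*u$ and has Kraft sum less than $1$. Lemma~\ref{lem:merge} gives the second statement.

Let $0<K<K^*$. Then $g_r(K)\ge g_r(K^*)$ for every $r$, and $g_{23}(K)>149629$. So the series increases by at least $2^{-25}=4\cdot2^{-27}$ and exceeds $1$.
\end{proof}

The optimal code of Lemma~\ref{lem:cap} has $\lceil g_n\rceil-2\lceil g_{n-1}\rceil+\lceil g_{n-2}\rceil$ words of length $n$, where $g_r=g_r(K^*)$ and $g_0=g_{-1}=0$. Its lengths begin $1,3,5,5,6,6,6,7,\ldots$. Since $79948$ is not a power of $2$, the Gelfond--Schneider theorem shows that $K^*$ is transcendental.

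\section{Conclusions}\label{sec:con}
We have determined which functions of the entropy can bound the average length of a prefix code on all nonincreasing sources. The exact criterion contains the UCI inequality of~\cite{YHZ}, and the series $J(F)$ approximates it to within four bits. As a consequence, requiring asymptotic optimality does not change the infimum $C^*$.

Optimal constants have closed forms for Elias's affine bound and for almost every threshold. The threshold $\tau=1$ remains open. If $\Sigma(C^*)<\frac74$, Steps 2 and 3 in the proof of Theorem~\ref{thm:ae} apply to the cap of Theorem~\ref{thm:YHZ}. They then give a closed form for $C^*$ and a single code that is both optimal and asymptotically optimal. We have not proved this strict inequality.

\appendices
\section{Proof of Lemma~\ref{lem:null}}\label{app:null}
We split $E$ into countably many parts and show that no part contains long, nearly equally spaced sequences.

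After a first splitting, we may assume that $j$, $\alpha$, and the index from which \eqref{eq:tailcap} holds are the same throughout $E$. We may also assume that $v=\tau-\log j$ and $\mu-1$ lie in a fixed compact subset of $(0,\infty)$. The constants implied by $O(\cdot)$, $\lesssim$, and $\asymp$ depend only on these data.

\emph{Step 1: growth estimates.} Put $D=v+\log(1-\eps)$. Implicit differentiation of $h(\eps)+\eps x=v$ gives
\[
\partial_x\eps=-\frac{\eps^2}{D},\qquad\partial_x\beta=\frac vD,\qquad\partial_v\beta=\frac{\log(1-\eps)}{\eps D}.
\]
As $x\to\infty$ we have, uniformly in $v$, $\eps\sim v/x$, $\partial_x\beta\to1$, and $\partial_x^2\beta\to0$. The expression for $\partial_v\beta$ is a smooth decreasing function of $\eps$ near $0$. Hence there is an $X$ such that, for $x\ge X$,
\begin{equation}\label{eq:der}
\beta\asymp x,\qquad1\le\partial_x\beta\le2,\qquad-\partial_v\beta\asymp1,\qquad0\le\partial_x\partial_v\beta\lesssim x^{-2}.
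\end{equation}

Let $k_n$ attain the supremum defining $d_n$. Since $c\ge0$, the $k_n$ tend to infinity uniformly on $E$. For large $n$ put $x_n=\log(k_n/j-1)$. The derivative of \eqref{eq:tailcap} with respect to real $k$ is $\alpha+\mu(\beta+\partial_x\beta/\ln2)$. As a function of $x=\log(k/j-1)$, this has derivative $\mu+o(1)$. The integer $k_n$ is within $1$ of the point at which the $k$-derivative equals $n$, so $x_{n+1}-x_n\to1/\mu$ uniformly. Also $k_n\le d_{n+1}-d_n\le k_{n+1}$. Hence there are $\xi>0$ and $N_1$ such that, for $n\ge N_1$,
\begin{equation}\label{eq:growth}
x_n\ge X,\qquad\xi\le x_{n+1}-x_n\le1-\xi,\qquad x_n\asymp n,\qquad d_n\asymp2^{x_n},
\end{equation}
and \eqref{eq:tailcap} holds at $k_n$.

Write $b_n=\lceil d_n\rceil$ and $\theta_n=b_n-d_n\in[0,1)$. Fix a sufficiently large $N_0>N_1$; no implied constant below depends on it. After a second splitting, we may assume that $(b_n)_{n\le N_0}$ is constant on $E$.

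\emph{Step 2: two points.} Let $\tau<\tau'$ lie in $E$. Primes denote quantities attached to $\tau'$. Put
\[
r=\tau'-\tau,\qquad\sigma=\mu'-\mu,\qquad\Delta_n=d_n'-d_n,
\]
and, for $x\ge X$,
\begin{equation}\label{eq:psi}
\psi(x)=\mu\beta(x,v)-\mu'\beta(x,v')=\mu\big[\beta(x,v)-\beta(x,v')\big]-\sigma\beta(x,v').
\end{equation}
The first term on the right is $\asymp r$. Evaluating each supremum at the maximizer of the other gives
\begin{equation}\label{eq:sand}
j2^{x_n}\psi(x_n)\le\Delta_n\le j2^{x_n'}\psi(x_n')\qquad(n\ge N_1).
\end{equation}
If $\sigma\le0$, then $\Delta_n$ is positive for $n\ge N_1$ and unbounded, contrary to $\mathcal K(c)=\mathcal K(c')$. So $\sigma>0$, and \eqref{eq:der} gives
\begin{equation}\label{eq:slope}
\sigma\le-\partial_x\psi\lesssim\sigma+rx^{-2}.
\end{equation}
Thus $\psi$ decreases to $-\infty$, and $\Delta_n\to-\infty$. Let $N>N_0$ be the first index with $b_N\ne b_N'$. We call it the \emph{level} of the pair. By \eqref{eq:growth}, $d_n\asymp d_n'$ for $N_1\le n\le N$.

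We claim that $\Delta_N<0$ would imply $\Delta_n<0$ for all $n>N$. In that case $\psi(x_N)<0$, so \eqref{eq:sand} proves the claim when $k_n'\ge k_N$. When $k_n'<k_N$,
\[
d_n'\le d_N'+(n-N)k_n'<d_N+(n-N)k_N\le d_n .
\]

The equality $\mathcal K(c)=\mathcal K(c')$ reads
\[
b_N'-b_N+\sum_{i\ge1}2^{-i}(\theta_{N+i}'-\theta_{N+i})=R,\qquad\text{where }R=-\sum_{i\ge1}2^{-i}\Delta_{N+i}.
\]
If $b_N'<b_N$, the left side is negative, while $R>0$ by the claim. Hence $b_N'>b_N$, so $\Delta_N>0$, and
\begin{equation}\label{eq:R}
R\ge\sum_{i\ge1}2^{-i}\big(\theta_{N+i}'+1-\theta_{N+i}\big)>0 .
\end{equation}

Since $\Delta_N>0$, \eqref{eq:sand} shows that $\psi$ has a zero $z>x_N'\ge x_N-O(1)$. By \eqref{eq:psi}, $\sigma\asymp r/z$. It follows that
\begin{equation}\label{eq:lin}
\frac{\psi(x)}{z-x}\asymp\frac rz\qquad(x\ge X,\ x\ne z).
\end{equation}
Indeed, \eqref{eq:slope} gives the lower bound, and also the upper bound for $x\ge z/2$. For $x<z/2$, use $\psi(x)\lesssim r$.

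By \eqref{eq:sand},
\[
0>-R\ge j\sum_{i\ge1}2^{x_{N+i}-i}\psi(x_{N+i}).
\]
We have $2^{x_{N+i}-i}\lesssim d_N2^{-\xi i}$ and $x_{N+i}-z\le i+O(1)$. So, by \eqref{eq:lin}, the negative terms have total size $O(rd_N/z)$, and $R\lesssim rd_N/z$. If $z>x_{N+1}$, the first term is $\gtrsim rd_N(z-x_{N+1})/z$, so $z-x_{N+1}=O(1)$. In either case $z=x_N+O(1)\asymp N$.

Now \eqref{eq:R} gives
\begin{equation}\label{eq:P1}
\theta_{N+i}'\lesssim2^i\frac{rd_N}{N},\qquad1-\theta_{N+i}\lesssim2^i\frac{rd_N}{N}\qquad(i\ge1).
\end{equation}
By \eqref{eq:growth}, \eqref{eq:sand}, and \eqref{eq:lin}, there is a constant integer $i_0\ge1$ such that
\begin{equation}\label{eq:P2}
\Delta_n\gtrsim rd_n\frac{N-n}{N}\qquad(N_1\le n\le N-i_0).
\end{equation}
Finally, $\Delta_{N-i_0}<1$ because $b_{N-i_0}=b'_{N-i_0}$. Hence
\begin{equation}\label{eq:P3}
\frac{rd_N}{N}\lesssim1 .
\end{equation}
In \eqref{eq:P1}--\eqref{eq:P3}, the numbers $d_n$ and $d_N$ may be evaluated at either point.

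\emph{Step 3: three points.} Let $\tau_0<\tau_1<\tau_2$ lie in $E$, with both gaps in $[r,2r]$. Let $N$ be the level of $(\tau_0,\tau_1)$, and $\widetilde N$ that of $(\tau_1,\tau_2)$. Evaluate $d_n$ and $\theta_n$ at $\tau_1$. By \eqref{eq:P1},
\begin{equation}\label{eq:three}
\theta_{N+i}\lesssim2^i\frac{rd_N}{N},\qquad1-\theta_{\widetilde N+i}\lesssim2^i\frac{rd_{\widetilde N}}{\widetilde N}.
\end{equation}

Suppose $\widetilde N\ge N+1+i_0$. Then $b_{N+1}$ is the same at $\tau_1$ and $\tau_2$, so $d_{N+1}$ increases by at most $\theta_{N+1}$ between them. Comparing \eqref{eq:P2} with \eqref{eq:three} gives $(\widetilde N-N-1)/\widetilde N\lesssim1/N$. Since $N>N_0$ is large, $\widetilde N\le N+O(1)$.

Suppose instead $N\ge\widetilde N+1+i_0$. Then $d_{\widetilde N+1}$ increases by at most $1-\theta_{\widetilde N+1}$ from $\tau_0$ to $\tau_1$. The same comparison gives $N\le\widetilde N+O(1)$.

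Thus $N-\widetilde N=O(1)$ in all cases. Adding the two bounds in \eqref{eq:three} at the index $\max\{N,\widetilde N\}+1$ yields
\begin{equation}\label{eq:low}
1\lesssim\frac{rd_N}{N}\asymp\frac{rd_{\widetilde N}}{\widetilde N}.
\end{equation}

\emph{Step 4: many points.} Let $\tau_0<\cdots<\tau_m$ lie in $E$, with $m\ge2$ and all gaps in $[r,2r]$. Let $N_*$ be the least level of a consecutive pair. All the points share $(b_n)_{n<N_*}$, so their values of $d_{N_*}$ are comparable. By \eqref{eq:low}, $rd_{N_*}/N_*\gtrsim1$.

The pair $(\tau_0,\tau_m)$ has some level $N\ge N_*$. The ratio $d_n/n$ is nondecreasing, since $d_n$ is convex and $d_0=0$. So \eqref{eq:P3} gives
\[
1\gtrsim\frac{mr\,d_N}{N}\ge\frac{mr\,d_{N_*}}{N_*}\gtrsim m .
\]
Hence $m$ is bounded. If the closure of $E$ had positive measure, then near one of its Lebesgue density points $E$ would contain such sequences for every $m$. Therefore each part of $E$ is a null set.\hfill$\square$

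\section{Proof of Lemma~\ref{lem:num}}\label{app:num}
Write $g_r=g_r(K^*)$ and $\lambda=2^{1/K^*}$. Then
\[
\ln\lambda=\frac{79948\ln79948}{1689175}=0.53431024099\cdots,\qquad\lambda=1.7062709205\cdots .
\]
The concave function $f_r(x)=rx-x\ln x/\ln\lambda$ attains its maximum at $y_r=\lambda^r/e$, with value $T_r=\lambda^r/(e\ln\lambda)$. Checking the integers adjacent to $y_r$ gives
\[
g_1=1,\qquad g_2=2,\qquad g_3=6-2K^*\in(3,4),\qquad g_4=12-3K^*\log3\in(5,6).
\]
For $r\ge5$, Taylor's formula at the integer nearest to $y_r$ gives
\begin{equation}\label{eq:taylor}
0\le T_r-g_r\le\frac1{8(y_r-\frac12)\ln\lambda}\le\frac1{2T_r}.
\end{equation}
Together with Table~\ref{tab:num}, this determines $\lceil g_r\rceil$ for $5\le r\le25$, except for $r=23$.

\begin{table}[!ht]
\centering
\caption{The values $T_r$, with error below $0.001$, and the integers $\lceil g_r\rceil$}\label{tab:num}
\begin{tabular}{rrr|rrr|rrr}
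\hline
$r$&$T_r$&$\lceil g_r\rceil$&$r$&$T_r$&$\lceil g_r\rceil$&$r$&$T_r$&$\lceil g_r\rceil$\\
\hline
5&9.958&10&12&419.264&420&19&17653.215&17654\\
6&16.990&17&13&715.378&716&20&30121.168&30122\\
7&28.990&29&14&1220.630&1221&21&51394.873&51395\\
8&49.465&50&15&2082.725&2083&22&87693.577&87694\\
9&84.400&85&16&3553.693&3554&23&149629.000&149629\\
10&144.010&145&17&6063.562&6064&24&255307.612&255308\\
11&245.720&246&18&10346.080&10347&25&435623.953&435624\\
\hline
\end{tabular}
\end{table}

For $r=23$, put $k=79948$. We have $k+0.30<y_{23}<k+0.31$. Using $\ln(y/x)\le(y-x)/x$,
\[
\big(f_{23}(k+1)-f_{23}(k)\big)\ln\lambda=\int_k^{k+1}\ln\frac{y_{23}}{x}\,dx\le\frac{0.31^2}{2k}-\frac{0.69^2}{2(k+1)}<0 .
\]
So the integer maximizer is $k$, and the definition of $K^*$ gives exactly
\[
g_{23}=23\cdot79948-1689175=149629 .
\]

Adding the first $25$ terms gives
\[
\sum_{r=1}^{25}\lceil g_r\rceil2^{25-r}=131687188=2^{27}-2530540 .
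\]
For the remaining terms,
\[
\sum_{r>25}T_r2^{25-r}=\frac{T_{25}\lambda}{2-\lambda}=2530537.61\cdots .
\]
By \eqref{eq:taylor}, $T_r-10^{-6}<\lceil g_r\rceil<T_r+1$ for $r>25$. Hence $\sum_{r>25}\lceil g_r\rceil2^{25-r}$ lies between $2530537.6$ and $2530538.7$. Therefore
\[
1.3<2^{27}\big(1-\Sigma_0(1+K^*u)\big)<2.4,
\]
which proves the lemma.\hfill$\square$

\end{document}
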